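\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{deff}{Definition}
\newtheorem{cond}{Condition}
\newcommand{\bA}{{\bf A}}\newcommand{\bB}{{\bf B}}\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}\newcommand{\bG}{{\bf G}}\newcommand{\bI}{{\bf I}}
\newcommand{\bJ}{{\bf J}}\newcommand{\bQ}{{\bf Q}}\newcommand{\bR}{{\bf R}}
\newcommand{\bS}{{\bf S}}\newcommand{\bT}{{\bf T}}\newcommand{\bW}{{\bf W}}
\newcommand{\bZ}{{\bf Z}}\newcommand{\bz}{{\bf z}}\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}\newcommand{\bd}{{\bf d}}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
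\title{Universality for the Largest Eigenvalue of F Type Matrices\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bA=\bZ\bQ_2\bZ^T$ and $\bB=\bZ\bQ_1\bZ^T$, where $\bZ$ has $p$ rows and consists of independent real standardized random variables with uniformly integrable fourth powers, and $\bQ_1,\bQ_2$ are arbitrary mutually orthogonal projections of ranks $n$ and $m$. We prove that the Kolmogorov distance between the law of the largest root of $\det(\lambda\bA-\bB)=0$ and its Gaussian counterpart tends to zero as soon as $\min\{p,m,n,m+n-p\}\to\infty$. No other relation between the dimensions is needed. The limit is the Tracy-Widom law when $|m-p|\to\infty$ and a hard edge law when $m-p$ is fixed. Neither the fourth moment nor the condition on the dimensions can be removed. The Tracy-Widom part follows from an edge universality theorem for the compression of a general symmetric matrix to the kernel of $\bZ$.

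\medskip
{\small\bf KEY WORDS}: Tracy-Widom distribution, largest root, F matrix, MANOVA, canonical correlation, hard edge.
\end{abstract}

\section{Introduction}

Data sets with many variables are now routine, and the fixed dimension approximations of classical multivariate analysis are unreliable for them. Random matrix theory supplies replacements, usually under the assumption that all dimensions grow at the same rate. Actual problems often look different. There may be ten thousand observations, five hundred variables and twenty groups, or almost as many variables as observations. One therefore wants approximations which are uniform in the dimensions.

This paper concerns the largest root $\lambda_1$ of
\begin{equation}\label{det}
\det(\lambda\bA-\bB)=0,
\end{equation}
where $\bA$ and $\bB$ are $p\times p$ matrices of sums of squares and products, with $m$ degrees of freedom for error and $n$ for the hypothesis. This is Roy's statistic. It is used to compare two covariance matrices, in multivariate analysis of variance (MANOVA), and in canonical correlation analysis (CCA); see \cite{J09}. Its critical values are computed for Gaussian data, and the basic question is when they can be trusted for other data.

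The Tracy-Widom law \cite{TW} was obtained for the largest eigenvalue of a real Wishart matrix by Johnstone \cite{J01}. Its universality for sample covariance matrices is well developed. We mention \cite{Pe,BPZ,KY}, the sharp tail condition of \cite{DY}, the treatment of interior edges and indefinite weights in \cite{FJ}, and the recent extensions to dependent coordinates in the proportional regime \cite{CL,MFM}.

For (\ref{det}), Johnstone \cite{J08} proved the Tracy-Widom limit for Gaussian data, and Holcomb and Moreno Flores \cite{HM} found soft and hard edge limits of the corresponding Jacobi ensembles in further ranges of the parameters. Han, Pan and Zhang \cite{HPZ} proved universality for two independent samples whose entries have all moments. They assume that $p/m$ and $p/n$ have positive limits, that $\lim p/m\neq1$, and, if $p>m$, that the third moments in the numerator sample match those of a Gaussian. Han, Pan and Yang \cite{HPY} allowed general designs when $p<m$, and Yang \cite{Y} treated CCA of two arrays of independent entries under a weak fourth moment condition. A fixed number of groups is studied in \cite{BCF}. To our knowledge, all non-Gaussian limit laws for $\lambda_1$ with a growing number of roots require $p,m,n$ to be comparable and keep $p/m$ away from one.

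In this paper we remove these restrictions. For Gaussian data, (\ref{det}) has $r=\min\{p,m,n,m+n-p\}$ positive roots. We show that, for every design and under a fourth moment condition, the Gaussian law of $\lambda_1$ is asymptotically correct whenever $r\to\infty$. The divergence may be arbitrarily slow compared with the sample size, and $\bA$ may be invertible, singular or on the border between the two. We identify all the limit laws, and we show that the statement fails without the fourth moment or with $r$ bounded.

We now outline the proof. The usual local laws lose a small power of the sample size, which is not affordable when $r$ or $|m-p|$ grows slowly. We instead identify the roots with the eigenvalues of a fixed projection compressed to the kernel of the data matrix, and we reveal the rows of the data matrix one at a time. The trace $g$ of the resolvent $\bG$ is then nearly constant along straight lines in the plane of the spectral parameter $w$. The noise in one step is measured by the left side of the exact identity
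\begin{equation}\label{key}
\im w\,\big\|\partial_w(\bG/g)\big\|_F=\big\|\im(\bG/g)\big\|_F .
\end{equation}
By following two lines at once, we bound the right side using values of $g$ alone, and the bound is summable over all rows. The result is a local law which loses no factor depending on the dimensions and needs only four moments. The same bound controls the phase of the characteristic polynomial, and this excludes outliers. The limit is then identified by the characterization of the Airy line ensemble due to Huang and Zhang \cite{HZ}, which is our main external input.

The use of characteristics for local laws follows \cite{HL,AH}, and the deterministic flow is that of free compression \cite{ST}. For Gaussian rows our eigenvalue process is a corners process. Huang, Xu and Xu \cite{HXX} recently treated the regular edges of such processes at macroscopic times, also by combining characteristics with \cite{HZ}. Their one step estimates use the exact transition law, which is not available here. Our reduction of the hard edge to finitely many rows is in the spirit of Tao and Vu \cite{TV}.

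Section 2 states the results and Section 3 gives applications. The local law is proved in Section 4 and the theorem on compressions in Section 5. Sections 6 and 7 treat the soft and the hard edge of (\ref{det}). Section 8 proves the uniform statement and its sharpness.

\section{The main results}

All limits are taken along a sequence of models, whose index we suppress.

\begin{cond}\label{c1}
The $p\times M$ matrix $\bZ=(Z_{ij})$ has independent real entries with $\E Z_{ij}=0$, $\E Z_{ij}^2=1$ and
$$\E Z_{ij}^4I(|Z_{ij}|>T)\le\varpi(T),\qquad T\ge0,$$
where $\varpi$ is a fixed finite nonincreasing function with $\varpi(T)\to0$ as $T\to\infty$.
\end{cond}

For entries with a common fixed distribution this only asks for a finite fourth moment.

\begin{cond}\label{c2}
$\bQ_1$ and $\bQ_2$ are deterministic $M\times M$ orthogonal projections of ranks $n$ and $m$, and $\bQ_1\bQ_2=0$.
\end{cond}

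\begin{cond}\label{c3}
With $N=m+n$ and $q=N-p$, we have $r=\min\{p,q,m,n\}\to\infty$.
\end{cond}

Set $\bA=\bZ\bQ_2\bZ^T$ and $\bB=\bZ\bQ_1\bZ^T$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the finite roots of (\ref{det}). The proofs show that the roots appearing below exist and are positive with probability tending to one. They may be defined arbitrarily otherwise. Let $\lambda_1^0$ be the largest root when $\bZ$ is standard Gaussian. Its law depends only on $(p,m,n)$.

Define $\alpha,\beta\in(0,\pi/2)$ by $\sin^2\alpha=p/N$ and $\sin^2\beta=n/N$. For $m\ne p$ put
\begin{equation}\label{const}
\mu_p=\log\tan^2(\alpha+\beta),\qquad
\sigma_p^3=\frac{16}{N^2\sin2\alpha\,\sin2\beta\,\sin^2(2\alpha+2\beta)} .
\end{equation}
Apart from half-integer corrections these are the constants of \cite{J08}. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process, that is, the edge limit of the Gaussian orthogonal ensemble. The law of $\mathfrak a_1$ is the Tracy-Widom law $F_1$.

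For an integer $\nu\ge0$, let $F^h_\nu$ be the limiting distribution function, as $L\to\infty$, of $L$ times the smallest eigenvalue of a standard real $L\times L$ Wishart matrix with $L+\nu$ degrees of freedom. The limit exists by \cite{RR}. The densities before the limit are at most $C_\nu y^{(\nu-1)/2}$ \cite{E,CD}, so $F_\nu^h$ is continuous and $F^h_\nu(0)=0$. For example, $F_0^h(y)=1-e^{-y/2-\sqrt y}$ \cite{E}.

\begin{thm}\label{t1}
Suppose that Conditions \ref{c1}--\ref{c3} hold.
\begin{itemize}
\item[(i)] If $|m-p|\to\infty$, then for every fixed $k$ the vector $\big((\log\lambda_i-\mu_p)/\sigma_p\big)_{i\le k}$ converges in distribution to $(\mathfrak a_i)_{i\le k}$. In particular
$$\PP\Big(\frac{\log\lambda_1-\mu_p}{\sigma_p}\le s\Big)\to F_1(s).$$
\item[(ii)] If $m-p=\nu$ is a fixed integer, then $\PP(mn/\lambda_1\le y)\to F^h_{|\nu|}(y)$ for all $y>0$.
\item[(iii)] With no assumption on $m-p$,
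\begin{equation}\label{kol}
\Delta:=\sup_x\big|\PP(\lambda_1\le x)-\PP(\lambda_1^0\le x)\big|\to0 .
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}\label{r1}
Since (iii) holds along every sequence, $\Delta$ is bounded by a function of $r$ and $\varpi$ alone which tends to zero as $r\to\infty$. By conditioning, $\bQ_1$ and $\bQ_2$ may therefore be random, provided that they are independent of $\bZ$. Exchanging $\bQ_1$ and $\bQ_2$ gives the corresponding results for the smallest positive root.
\end{rmk}

The next result shows that (iii) needs both the fourth moment and Condition \ref{c3}. It does not exclude weaker moment conditions in particular regimes, such as that of \cite{Y}.

\begin{thm}\label{t2}
Let $m=n$ and $M=2n$, and let $\bQ_1$ and $\bQ_2$ project onto the first and the last $n$ coordinates. Let the entries of $\bZ$ be independent copies of a variable $Z$ with mean zero and variance one.
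\begin{itemize}
\item[(i)] If $\E Z^4=\infty$, then $\Delta\to1$ along some sequence satisfying Condition \ref{c3}.
\item[(ii)] If $Z=\pm1$, $p$ is any fixed positive integer and $n\to\infty$, then $\Delta\not\to0$.
\end{itemize}
\end{thm}

Part (i) of Theorem \ref{t1} comes from a more general result. Let $\bT$ be a deterministic symmetric operator on an $N$-dimensional subspace $\cH$ of $\mathbb R^M$. Write $\bz_1,\bz_2,\dots$ for the rows of $\bZ$, viewed as column vectors. Let $\cH_k=\cH\cap\{\bz_1,\dots,\bz_k\}^\perp$, and let $\bT_k$ be the compression of $\bT$ to $\cH_k$. Put
\begin{equation}\label{char}
g_0(x)=\Tr(\bT-x)^{-1},\qquad w_k(x)=x+\frac{k}{g_0(x)} .
\end{equation}
The following condition says that $w_p$ has a quadratic critical point, on whatever scale.

\begin{cond}\label{c4}
There are real $x_*$ and positive $s,\sigma$, depending on the index, with the following properties. For each fixed $K$, the function $g_0$ is eventually analytic and zero free on $\{|x-x_*|\le Ks\}$. With $g_*=g_0(x_*)$ and $\theta_*=w_p(x_*)$,
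$$\sigma\{g_0(x_*+sV)-g_*\}\to V,\qquad \sigma^{-1}\{w_p(x_*+sV)-\theta_*\}\to V^2$$
locally uniformly in $V\in\mathbb C$. Moreover $\tau=\sigma^2g_*^2$ satisfies $\tau\to\infty$ and $\tau/p\to0$.
\end{cond}

\begin{thm}\label{t3}
Suppose that Conditions \ref{c1} and \ref{c4} hold. Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $\bT_p$, and put
$$J_p=\#\{\text{eigenvalues of $\bT$ larger than }x_*\}-p\,I(g_*>0).$$
Then $\PP(\dim\cH_p=N-p)\to1$, and for every fixed $k$ the vector $\big((\theta_{J_p+i}-\theta_*)/\sigma\big)_{i\le k}$ converges in distribution to $(\mathfrak a_i)_{i\le k}$.
\end{thm}

\begin{rmk}
Condition \ref{c4} includes the usual regular edges. Suppose that $p\asymp N$, that $|x_*|+\|\bT\|\le C$, that $x_*$ stays away from the spectrum of $\bT$, and that $w_p'(x_*)=0$ and $w_p''(x_*)\ge c>0$. Then $|g_*|\asymp g_0'(x_*)\asymp N$, and Taylor's formula gives Condition \ref{c4} with $s\asymp N^{-1/3}$ and $\sigma\asymp N^{-2/3}$.
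\end{rmk}

\section{Applications}

Let the columns of ${\bf M}+\boldsymbol\Sigma^{1/2}\bZ$ be the observations, where $\boldsymbol\Sigma$ is an unknown positive definite matrix and ${\bf M}$ contains the means. If ${\bf M}\bQ_1={\bf M}\bQ_2=0$, the roots computed from the observations are those of (\ref{det}). By Theorem \ref{t1}(iii), Roy's test with its Gaussian critical value then has asymptotically correct size, uniformly in the design and in the dimensions.

\subsection{Equality of two covariance matrices}
For samples of sizes $n+1$ and $m+1$ with unknown means, let $\bQ_1$ and $\bQ_2$ be the projections which center the two samples. The samples may be arbitrarily unbalanced, and either may be smaller than the dimension as long as $m+n-p\to\infty$. Coordinate projections give the real model of \cite{HPZ}, now without third moment matching.

\subsection{The general linear hypothesis}
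Let $\bQ_2$ project onto the residual space and $\bQ_1$ onto the hypothesis space. In one-way MANOVA with $n+1$ groups we have $m=M-n-1$. No condition on the group sizes or on the leverages is required, and the number of groups may diverge arbitrarily slowly.

\subsection{Canonical correlations}
Let a second set of $n$ variables be observed on the same $M$ units, independently of $\bZ$. Its distribution is arbitrary, provided that its centered data matrix has rank $n$. Let $\bQ_1$ project onto the row space of that matrix, and let $\bQ_1+\bQ_2$ be the centering projection. Then $m=M-n-1$, and $\lambda_1/(1+\lambda_1)$ is the largest squared sample canonical correlation below one. Part (ii) describes the boundary case in which $p+n-M$ is fixed.

\section{The local law}

In this section $\bT$ and the number $p$ of rows are arbitrary, and constants depend only on $\varpi$. For $w\notin\mathbb R$ let $\bG_k(w)=(\bT_k-w)^{-1}$, extended by zero on $\cH_k^\perp$ to a complex symmetric $M\times M$ matrix. Put
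$$g_k(w)=\Tr\bG_k(w),\qquad \Phi_k(w)=\sum_{\theta}\arg(w-\theta),$$
where the sum is over the eigenvalues of $\bT_k$, and the arguments lie in $(0,\pi)$ for $w\in\mathbb C^+$. We often use the identity $\bG_k\bG_k^*=\im\bG_k/\im w$. We write $\bd(\bC)\in\mathbb C^M$ for the diagonal of a matrix $\bC$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. A prime denotes the derivative in the spectral parameter.

\subsection{Two lemmas}

\begin{lem}\label{l1}
Let $\bz$ be a row of $\bZ$. For a complex symmetric matrix $\bC$ put $\xi_{\bC}=\bz^T\bC\bz-\Tr\bC$. Then $\E|\bu^T\bz|^4\le C|\bu|^4$ for every $\bu\in\mathbb C^M$, and
\begin{equation}\label{cov}
\E\xi_{\bC}\xi_{\bD}=2\Tr\bC\bD+O(|\bd(\bC)||\bd(\bD)|),\qquad \E|\xi_{\bC}|^2\le C\|\bC\|_F^2 .
\end{equation}
Moreover, for $h>0$ and $T\ge1$,
\begin{equation}\label{tail}
\E|\xi_{\bC}|^2I(|\xi_{\bC}|>h)\le Ch^{-2}\big(\|\bC\|_F^4+T^8|\bd(\bC)|^4\big)+C\varpi(T)|\bd(\bC)|^2 .
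\end{equation}
\end{lem}

\begin{proof}
The first assertions follow by expansion. For (\ref{tail}), let $\xi_2$ be $\sum_iC_{ii}z_i^2I(|z_i|>T)$ minus its mean, and let $\xi_1=\xi_{\bC}-\xi_2$. Then $\E|\xi_2|^2\le\varpi(T)|\bd(\bC)|^2$. The diagonal part of $\xi_1$ has fourth moment at most $CT^8|\bd(\bC)|^4$. Its off-diagonal part $2\sum_jz_j\sum_{i<j}C_{ij}z_i$ is a sum of martingale differences, and has fourth moment at most $C\|\bC\|_F^4$ by the inequalities of Burkholder and Minkowski. Finally, $|\xi_{\bC}|^2I(|\xi_{\bC}|>h)\le16h^{-2}|\xi_1|^4+4|\xi_2|^2$.
\end{proof}

\begin{lem}\label{l2}
Let $w\in\mathbb C^+$, $\bG=\bG_{k-1}(w)$ and $D=\bz_k^T\bG\bz_k$. If $D\ne0$, then $\dim\cH_k=\dim\cH_{k-1}-1$ and, at the point $w$,
\begin{equation}\label{step}
\bG_k=\bG-\frac{\bG\bz_k\bz_k^T\bG}{D},\qquad g_k=g_{k-1}-\frac{D'}{D},\qquad \Phi_k=\Phi_{k-1}-\pi+\arg D .
\end{equation}
Both $|D'/D|$ and $|g_{k-1}'/g_{k-1}|$ are at most $1/\im w$.
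\end{lem}

\begin{proof}
We have $|D'|\le|\bG\bz_k|^2=\im D/\im w$, and similarly for the trace. In particular, $D\neq0$ exactly when $\bz_k$ is not orthogonal to $\cH_{k-1}$. The proposed matrix $\bG_k$ annihilates $\bz_k$ and $\cH_{k-1}^\perp$. It maps $(\bT_{k-1}-w)\bu$, and hence $(\bT_k-w)\bu$, to $\bu$ for every $\bu\in\cH_k$. This proves the first formula, and its trace is the second. The third follows by integrating the second and matching the imaginary parts at $w=i\infty$.
\end{proof}

\subsection{The local law along characteristics}

We call $k\mapsto w_k(x)$ in (\ref{char}) the characteristic starting at $x$. Put $P(x,\tilde x)=(x-\tilde x)/\{1/g_0(\tilde x)-1/g_0(x)\}$, so that
\begin{equation}\label{P}
w_k(x)-w_k(\tilde x)=\big(P(x,\tilde x)-k\big)\Big(\frac1{g_0(\tilde x)}-\frac1{g_0(x)}\Big).
\end{equation}
Thus $P(x,\bar x)$ is the time at which the characteristic reaches the real axis.

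\begin{deff}
Let $x_1,x_2\in\mathbb C^+$, $\mathcal X=\{x_1,x_2,\bar x_1,\bar x_2\}$ and $\ell=P(x_1,\bar x_1)-p$. The pair $(x_1,x_2)$ is admissible at time $p$ if
$$\im w_p(x_1)>0,\qquad w_p(x_2)=w_p(x_1)+i\im w_p(x_1),\qquad P(x_2,\bar x_2)-p\le3\ell,$$
and if $P(x,\tilde x)$ is finite with $\re P(x,\tilde x)-p\ge\ell/2$ for all distinct $x,\tilde x\in\mathcal X$. For such a pair put
$$\varepsilon=\max_{x\ne\tilde x\in\mathcal X}\frac{|P(x,\tilde x)-p-\ell|}{\ell},\qquad
\Lambda=\min_{j=1,2}\im w_p(x_j)\,\im g_0(x_j).$$
\end{deff}

\begin{thm}[Local law]\label{ll}
Suppose that Condition \ref{c1} holds. There are constants $K_0$ and $C$ with the following property. Let $(x_1,x_2)$ be admissible at time $p$, and let $K_0\le K\le\Lambda^{1/2}$ and $H\ge1$. Then there is an event $\Omega$ with
\begin{equation}\label{fail}
\PP(\Omega^c)\le C\Big\{(2+\varepsilon)^Ce^{-K}+\frac1\ell+\frac1H+\frac{H^2}{\sqrt p}+H\varpi(p^{1/16})\Big\}
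\end{equation}
on which, for all $k\le p$ and $x\in\{x_1,x_2\}$, we have $\dim\cH_k=N-k$ and
\begin{equation}\label{law}
|g_k(w_k(x))-g_0(x)|\le\frac{K}{\im w_k(x)},\qquad |\bd(\bG_k(w_k(x)))|^2\le\frac{H|g_0(x)|^2}{p}.
\end{equation}
If $\varepsilon\le1$, then with $\varphi_p(x)=\Phi_0(x)-p\{\pi-\arg g_0(x)\}$ we also have
\begin{equation}\label{phase}
\E\big|\Phi_p(w_p(x))-\varphi_p(x)\big|I(\Omega)\le C\big(\varepsilon^{1/2}+K\Lambda^{-1/2}\big).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{ll}}

Put $\ell_k=\ell+p-k$ and $u_k=\ell_k/\ell$. For $x=x_1$ or $x_2$ write $\gamma=g_0(x)$, $w_k=w_k(x)$ and
$$\eta_k=\im w_k,\qquad \hat\ell_k=P(x,\bar x)-k,\qquad\Lambda_k=\eta_k\im\gamma,\qquad \iota_k=\frac1{\eta_k|\gamma|}.$$
By (\ref{P}), $\eta_k=\hat\ell_k\im\gamma/|\gamma|^2$. Hence $\Lambda\le\Lambda_k\le\hat\ell_k$, and admissibility gives
\begin{equation}\label{geo}
\hat\ell_k\asymp\ell_k,\quad\eta_k\asymp u_k\im w_p(x_1),\quad\Lambda_k\ge c\Lambda u_k,\quad
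\frac1{\hat\ell_k}\le\iota_k=\frac1{(\hat\ell_k\Lambda_k)^{1/2}}\le\frac1{\Lambda_k}.
\end{equation}
Since $\sum_{k\le p}\ell_k^{-1}u_k^{-1/2}\le C$, it follows that
\begin{equation}\label{sums}
\sum_{k\le p}\iota_k^2\le C\Lambda^{-1},\qquad\sum_{k\le p}\ell_k^{-1/2}\iota_k\le C\Lambda^{-1/2}.
\end{equation}
We take $K_0$ large, so that $K\iota_k\le K/\Lambda\le1/K_0$ is small.

The quantities to be controlled are $e_k=\eta_k\{g_k(w_k)-\gamma\}$ and $\bd_k=\bd(\bG_k(w_k))$. Initially $e_0=0$ and $|\bd_0|^2\le\|\bG_0(x)\|_F^2=|\gamma|^2/\hat\ell_0\le|\gamma|^2/p$. At step $k$ we first move the spectral parameter and then add the row $\bz=\bz_k$. Accordingly we write
$$\bG=\bG_{k-1}(w_k),\quad g=\Tr\bG,\quad\bR=\bG/g,\quad\xi=\bz^T\bR\bz-1,\quad\xi'=\bz^T\bR'\bz .$$
Let $\vartheta$ be the first $k$ at which, on either characteristic, $|\xi|>1/2$, or $|e_k|>K$, or $|\bd_k|^2>H|\gamma|^2/p$. Put $\Omega=\{\vartheta>p\}$. On $\Omega$ we have (\ref{law}), and $\dim\cH_k=N-k$ by Lemma \ref{l2}.

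All estimates for step $k$ are made on $\{\vartheta\ge k\}$. In them $\E'$ denotes expectation over $\bz_k$, and we drop the index from $\eta_k$ and $\iota_k$.

\subsubsection{The size of the noise}

The matrix $\bG^\circ=\bG_{k-1}(w_{k-1})$ equals $\bG(\bI+\bG/\gamma)^{-1}$, and $\|\bG/\gamma\|\le\iota$. Therefore
$$|g-\Tr\bG^\circ|\le\frac{2\|\bG^\circ\|_F^2}{|\gamma|}=\frac{2\im\Tr\bG^\circ}{\eta_{k-1}|\gamma|}\le\frac4\eta .$$
Consequently
\begin{equation}\label{pre}
|g-\gamma|\le\frac{2K}\eta,\qquad\frac g\gamma=1+O(K\iota),\qquad
\|\bR\|_F^2=\frac{\im g}{\eta|g|^2}=\frac{1+O(K/\Lambda_k)}{\hat\ell_k}.
\end{equation}
Put $\rho=\varepsilon+(1+\varepsilon)K/\Lambda$. We claim that
\begin{equation}\label{noise}
\eta\|\bR'\|_F=\|\im\bR\|_F\le Cb_k,\qquad b_k:=\ell_k^{-1/2}\min\{1,(\rho/u_k)^{1/2}\}.
\end{equation}
With $f=-1/g_{k-1}$, the resolvent identity reads
\begin{equation}\label{gram}
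\Tr\bR(w)\bR(\tilde w)=\frac{f(w)-f(\tilde w)}{w-\tilde w},\qquad \Tr\bR(w)^2=f'(w).
\end{equation}
Differentiate in $w$ and $\tilde w$ and set $\tilde w=\bar w$. This gives $\eta^2\|\bR'\|_F^2=\frac12(\|\bR\|_F^2-\re\Tr\bR^2)=\|\im\bR\|_F^2$, which is (\ref{key}).

For the inequality, let $\bR_x=\bR(w_k(x))$ for $x\in\mathcal X$, so that $\bR_{\bar x}=\overline{\bR_x}$. For distinct $x,\tilde x\in\mathcal X$ and $P=P(x,\tilde x)$ we have $|P-k|\ge\ell_k/2$ and $|P-p|\le(1+\varepsilon)\ell$. By (\ref{P}) and (\ref{geo}),
$$|w_k(x)-w_k(\tilde x)|=\frac{|P-k|}{|P-p|}\,|w_p(x)-w_p(\tilde x)|\ge\frac{c\eta}{1+\varepsilon}.$$
By (\ref{pre}), $|f(w_k(x))+1/g_0(x)|\le CK\eta/(\ell_k\Lambda u_k)$ for every $x\in\mathcal X$. Hence (\ref{gram}) and (\ref{P}) yield
$$\Tr\bR_x\bR_{\tilde x}=\frac1{P-k}+O\Big(\frac{(1+\varepsilon)K}{\ell_k\Lambda u_k}\Big)=\frac1{\ell_k}+O\Big(\frac{\rho}{\ell_ku_k}\Big).$$
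The expansions of $\|\bR_{x_1}-\bR_{x_2}\|_F^2$ and $\|\bR_{x_1}-\bR_{\bar x_2}\|_F^2$ involve only traces with distinct points, and their main terms cancel. Both are thus $O(\rho/(\ell_ku_k))$. By the triangle inequality and conjugation, the same is true of $\|\bR_{x_j}-\bR_{\bar x_j}\|_F^2=4\|\im\bR_{x_j}\|_F^2$. Together with (\ref{pre}) this proves (\ref{noise}). Note that
\begin{equation}\label{sumb}
\sum_{k\le p}b_k\ell_k^{-1/2}\le C\min\{\rho^{1/2},\log(2+\rho)\},\qquad\sum_{k\le p}b_k^2\le C\rho .
\end{equation}

\subsubsection{The trace}

By Lemma \ref{l2} and an expansion of $\bG^\circ$,
$$g_k(w_k)=g-\frac{g'}g-\frac{\xi'}{1+\xi},\qquad
\Tr\bG^\circ=g-\frac{g'}\gamma+\frac{\Tr\bG^3}{\gamma^2}+O\Big(\frac{\iota}{\eta\ell_k}\Big).$$
Subtract, and write $g'/\gamma-g'/g=g'(g-\gamma)/(\gamma g)$. Here $g-\gamma=e_{k-1}/\eta_{k-1}+g'/\gamma+O(1/(\eta\ell_k))$ by the second formula. Using (\ref{pre}), we obtain
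$$\frac{e_k}{\eta_k}=\Big(1+\frac{g'}{\gamma g}\Big)\frac{e_{k-1}}{\eta_{k-1}}+\Big(\frac{g'^2}{g^3}-\frac{\Tr\bG^3}{g^2}\Big)-\frac{\xi'}{1+\xi}+O\Big(\frac{K\iota}{\eta\ell_k}\Big).$$
The second bracket equals $-\Tr\bR\bR'$, which is $O(b_k\ell_k^{-1/2}/\eta)$ by (\ref{noise}). Since $|g'|\le\|\bG\|_F^2$,
$$\frac{\eta_k}{\eta_{k-1}}\Big|1+\frac{g'}{\gamma g}\Big|\le\frac{\hat\ell_k}{\hat\ell_k+1}\Big(1+\frac{1+CK/\Lambda_k}{\hat\ell_k}\Big)\le1+CK\iota^2 .$$
Put $\chi=I(|\xi|\le1/2)/(1+\xi)$. As $|e_{k-1}|\le K$, we conclude that on $\{|\xi|\le1/2\}$
\begin{equation}\label{rec}
e_k=a_ke_{k-1}+a_k'-\eta\xi'\chi,\qquad|a_k|\le1,\quad|a_k'|\le C(b_k\ell_k^{-1/2}+K^2\iota^2),
\end{equation}
where $a_k$ and $a_k'$ do not depend on $\bz_k$. Let $\tilde e_k$ be defined by (\ref{rec}) for all $k\le\vartheta$, and be constant afterwards.

We have $|\chi|\le2$, $|\chi-1|\le2|\xi|$ and $\E'\xi'=\Tr\bR'=0$. Lemmas \ref{l1} and \ref{l2} therefore give
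$$|\eta\xi'\chi|\le2,\qquad|\E'\eta\xi'\chi|\le Cb_k\ell_k^{-1/2},\qquad\E'|\eta\xi'\chi|^2\le Cb_k^2\le Cb_k\ell_k^{-1/2}.$$
The function $\cosh|e|$ on $\mathbb C$ increases with $|e|$, and the norms of its gradient and Hessian are at most $\cosh|e|$. By Taylor's formula,
$$\E'\cosh|\tilde e_k|\le\cosh|\tilde e_{k-1}|\,\exp\{C(b_k\ell_k^{-1/2}+K^2\iota_k^2)\}.$$
By (\ref{sums}) and (\ref{sumb}), the exponents sum to at most $C\log(2+\varepsilon)$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{f1}
\PP\big(\max_{k\le p}|\tilde e_k|>K\big)\le2(2+\varepsilon)^Ce^{-K}.
\end{equation}

\subsubsection{The diagonal}

Let $\bv$ be the vector with entries $(\bG\bz)_i^2$, so that $\E'\bv=\bd(\bG^2)$. Since $(\bG\bG^*)_{ii}\le|G_{ii}|/\eta$, Lemma \ref{l1} gives $\E'|\bv|^2\le C|\bd(\bG)|^2/\eta^2$. The same bound and the expansion of $\bG^\circ$ give
$$\bd(\bG)=\bd_{k-1}+\gamma^{-1}\E'\bv+O(\iota^2|\bd(\bG)|),\qquad|\bd(\bG)|\le2|\bd_{k-1}|.$$
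Put $\tilde\bd_k=\bd(\bG)-\bv\chi/g$ for $k\le\vartheta$, and keep it constant afterwards. By Lemma \ref{l2}, $\tilde\bd_k=\bd_k$ on $\{|\xi|\le1/2\}$. We have
$$\E'\tilde\bd_k-\bd_{k-1}=\Big(\frac1\gamma-\frac1g\Big)\E'\bv-\frac{\E'\bv(\chi-1)}g+O(\iota^2|\bd_{k-1}|),$$
whose norm is at most $C(K\iota^2+\ell_k^{-1/2}\iota)|\bd_{k-1}|$. Also $\E'|\bv\chi/g|^2\le C\iota^2|\bd_{k-1}|^2$. Therefore
$$\E'|\tilde\bd_k|^2\le\{1+C(K\iota_k^2+\ell_k^{-1/2}\iota_k)\}|\bd_{k-1}|^2 .$$
The product of these factors is bounded by (\ref{sums}), and the maximal inequality gives
\begin{equation}\label{f2}
\PP\big(\max_{k\le p}|\tilde\bd_k|^2>H|\gamma|^2/p\big)\le C/H .
\end{equation}

On $\{\vartheta\ge k\}$ we have $|\bd(\bR)|^2\le CH/p$. Apply (\ref{tail}) with $h=1/2$ and $T=p^{1/16}$. The conditional probability of $|\xi|>1/2$ is at most
$$C\{\ell_k^{-2}+H^2p^{-3/2}+Hp^{-1}\varpi(p^{1/16})\}.$$
Summing this over $k\le p$ and adding (\ref{f1}) and (\ref{f2}), for both characteristics, proves (\ref{fail}).

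\subsubsection{The phase}

Let $\Psi_k=\Phi_k(w_k)+k(\pi-\arg\gamma)$, so that $\Psi_p-\Psi_0=\Phi_p(w_p)-\varphi_p(x)$. We have $\Phi_{k-1}(w_{k-1})-\Phi_{k-1}(w_k)=\im\Tr\log(\bI+\bG/\gamma)$. On $\{|\xi|\le1/2\}$, Lemma \ref{l2} then gives
$$\Psi_k-\Psi_{k-1}=\im\log(1+\xi)+\im\Big(\log\frac g\gamma-\frac g\gamma\Big)+\im\frac{g'}{2\gamma^2}+O\Big(\frac\iota{\ell_k}\Big).$$
The first term is $\im\xi+O(|\xi||\im\xi|)$, and the second is $O(K^2\iota^2)$. The third is $\frac12\im\Tr\bR^2+O(K\iota^2)$, and $|\im\Tr\bR^2|\le2\|\bR\|_F\|\im\bR\|_F\le Cb_k\ell_k^{-1/2}$.

Now $\im\xi=\bz^T(\im\bR)\bz$ is a martingale difference with $\E'|\im\xi|^2\le Cb_k^2$ and $\E'|\xi||\im\xi|\le Cb_k\ell_k^{-1/2}$. Summing over $k\le\min(p,\vartheta)$ and using (\ref{sums}) and (\ref{sumb}), we find
$$\E|\Psi_p-\Psi_0|I(\Omega)\le C(\rho^{1/2}+K^2/\Lambda).$$
This implies (\ref{phase}) and completes the proof. \qed

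\section{Proof of Theorem \ref{t3}}

A Nevanlinna function is an analytic map $Y:\mathbb C^+\to\mathbb C^+\cup\mathbb R$, extended by $Y(\bar W)=\overline{Y(W)}$. It is called particle-generated if its representing measure is a locally finite sum of unit point masses, repetitions being allowed. This class is closed under locally uniform convergence. The integral representation of any Nevanlinna function gives
\begin{equation}\label{har}
|Y(W)-Y(W_0)|\le|W-W_0|\Big(1+\frac{|W-W_0|}{\im W}\Big)\frac{\im Y(W_0)}{\im W_0},\qquad W,W_0\in\mathbb C^+ .
\end{equation}
The following is the main theorem of \cite{HZ}, with their parameters $\beta=1$ and $\mathfrak d=1/2$.

\begin{lem}[Huang and Zhang]\label{hz}
Let $(\mathcal Y_t)_{t\in\mathbb R}$ be a process of particle-generated Nevanlinna functions which is continuous for locally uniform convergence. Assume the following.
\begin{itemize}
\item[(a)] There are continuous martingales $\mathcal M_t(W)$, $W\notin\mathbb R$, in a common filtration, such that
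\begin{equation}\label{sde}
\begin{gathered}
d\mathcal Y_t=d\mathcal M_t+\Big(\frac12\mathcal Y_t''+\mathcal Y_t\mathcal Y_t'-\frac12\Big)dt,\\
d\langle \mathcal M(W),\mathcal M(\tilde W)\rangle_t=2\,\partial_W\partial_{\tilde W}\frac{\mathcal Y_t(W)-\mathcal Y_t(\tilde W)}{W-\tilde W}\,dt,
\end{gathered}
\end{equation}
where the case $W=\tilde W$ is defined by continuity.
\item[(b)] There are times $t_j\to-\infty$ and a tight family $(C_j)$ such that all poles of $\mathcal Y_{t_j}$ are at most $C_j$, and
$$|\mathcal Y_{t_j}(W)-\sqrt W|\le C_j\frac{(\im\sqrt W)^{1/2}}{\im W}\quad\text{whenever}\quad\im W\ge C_j\sqrt{1+\max(\re W,0)}.$$
\end{itemize}
Then the poles form the Airy$_1$ line ensemble. In particular, the poles of $\mathcal Y_0$ have the law of $(\mathfrak a_i)_{i\ge1}$.
\end{lem}

\subsection{Scaling and a priori bounds}

Append independent standard Gaussian rows to $\bZ$, enlarging $\varpi$ if necessary. Put $t_k=(k-p)/\tau$, $k(t)=p+\lfloor t\tau\rfloor$ and
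$$w(k,W)=\theta_*+\frac{k-p}{g_*}+\sigma\Big(W-\frac{t_k^2}4\Big),\qquad Y_k(W)=\sigma\{g_k(w(k,W))-g_*\}-\frac{t_k}2 .$$
Up to a real constant, $Y_k(W)=\sum_j(y_j-W)^{-1}$, where the $y_j$ are the eigenvalues of $\{\bT_k-w(k,0)\}/\sigma$.

By Condition \ref{c4}, $1/g_0(x_*+sV)=1/g_*-(\sigma/\tau)(V+o(1))$. For $x=x_*+s(t_k/2+U)$ with $t_k$ and $U$ bounded, it follows that
\begin{equation}\label{scal}
w_k(x)=w(k,U^2+o(1)),\qquad\sigma\{g_0(x)-g_*\}-t_k/2=U+o(1).
\end{equation}
By (\ref{P}), $P(x,\tilde x)-k=\tau(U+\tilde U+o(1))$ when $U$ and $\tilde U$ have distinct limits.

Fix $t\in\mathbb R$ and $W\in\mathbb C^+$. Put $k=k(t)$, $W_1=W$ and $W_2=W+i\im W$. By Hurwitz's theorem we can choose $x_1,x_2\in\mathbb C^+$ with $w_k(x_j)=w(k,W_j)$ and $U_j\to\sqrt{W_j}$. We have $\re\sqrt{W_1}\le\re\sqrt{W_2}\le2\re\sqrt{W_1}$ and $|\sqrt{W_2}-\sqrt{W_1}|\le\im\sqrt{W_1}$. Hence this pair is eventually admissible at time $k$, and
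\begin{equation}\label{par}
\ell\to\infty,\qquad\Lambda\to\im W\im\sqrt W,\qquad\limsup\varepsilon\le2\frac{\im\sqrt W}{\re\sqrt W}.
\end{equation}
We apply Theorem \ref{ll} with $k$ in place of $p$. We let $H\to\infty$ so slowly that $H\tau/p\to0$ and that all terms of (\ref{fail}) except the first tend to zero.

Let $\mathcal S=\{W:\im W\ge1,\ \arg W\ge\pi/4\}$. For $W\in\mathcal S$ we eventually have $\Lambda\ge c|W|^{1/2}$ and $\varepsilon\le5|W|$. The choice $K=|W|^{1/10}$ gives
\begin{equation}\label{point}
\limsup\PP\Big(|Y_{k(t)}(W)-\sqrt W|>\frac{2|W|^{1/10}}{\im W}\Big)\le\exp(-|W|^{1/11})
\end{equation}
for all $W\in\mathcal S$ with $|W|\ge C$, where $C$ does not depend on $t$. Letting $|W|\to\infty$ also shows that $\PP(\dim\cH_p=N-p)\to1$.

Next fix $T>0$ and a compact set $\mathcal K\subset\mathbb C^+$. Use the terminal time $k(T)$ and the point $W=iv$, with $v$ large in terms of $T$. By (\ref{scal}), at a time $k$ with $|t_k|\le T$ the first characteristic passes through $w(k,W^{(k)})$, where $W^{(k)}=\{\sqrt{iv}+(T-t_k)/2\}^2+o(1)$. This point lies within $v/2$ of $iv$. Combine (\ref{law}) with (\ref{har}), applied to $Y_k$ and to each diagonal entry of $\bG_k$. With probability at least $1-\exp(-v^{1/11})-o(1)$ we get
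\begin{equation}\label{apr}
|Y_k(W)|\le C_{\mathcal K}v^2,\qquad\sigma|\bd(\bG_k(w(k,W)))|\le C_{\mathcal K}v^2(H\tau/p)^{1/2}=o(1)
\end{equation}
for all $|t_k|\le T$ and $W\in\mathcal K$. By Cauchy's formula the same bounds hold for derivatives.

\subsection{The limiting equation}

Put $\kappa=1/(\sigma g_*)$, so that $\kappa^2=1/\tau=t_{k+1}-t_k$. Consider a time $k$ at which (\ref{apr}) holds. In this subsection
$$\bG=\sigma\bG_k(w(k+1,W)),\qquad\bR=\bG/\Tr\bG,\qquad\xi=\bz_{k+1}^T\bR\bz_{k+1}-1,$$
primes are derivatives in $W$, and $\E'$ is the expectation over $\bz_{k+1}$. With $\kappa_k=\kappa-t_k\kappa^2/2-\kappa^4/4$ we have $w(k+1,W)=w(k,W+\kappa_k)$, and so $\Tr\bG=\kappa^{-1}+t_k/2+Y_k(W+\kappa_k)$. Lemma \ref{l2} and Taylor's formula give
\begin{equation}\label{inc}
\begin{split}
Y_{k+1}(W)&=Y_k(W+\kappa_k)-\frac{\kappa^2}2-\frac{\Tr\bG'}{\Tr\bG}-X(W)\\
&=Y_k(W)+\kappa^2\Big(Y_kY_k'-\frac12Y_k''-\frac12\Big)(W)-X(W)+O(|\kappa|^3),
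\end{split}
\end{equation}
where $X=\xi'/(1+\xi)$. If $\bz_{k+1}\perp\cH_k$, we put $X=-\Tr\bG'/\Tr\bG$ instead. In all cases $|X|\le2/\im W$, whether or not (\ref{apr}) holds.

In Frobenius norm, $\bR=\kappa\bG+O(\kappa^2)$ and $\bR'=\kappa\bG^2+O(\kappa^2)$, and both are $O(|\kappa|)$. Their diagonals have norm $o(|\kappa|)$. Fix $h\in(0,1/2)$. By (\ref{tail}),
$$\E'(|\xi|^2+|\xi'|^2)\,I\big(\max\{|\xi|,|\xi'|\}>h\big)=o(\kappa^2).$$
On the event in this indicator, $|X|$, $|X|^2$ and $|\xi'|$ are at most $C_h(|\xi|^2+|\xi'|^2)$. Off it, $X=\xi'-\xi\xi'+O(h|\xi\xi'|)$. Since $h$ is arbitrary, $\E'|X-\xi'|^2=o(\kappa^2)$, and (\ref{cov}) yields
\begin{align*}
\E'X&=-2\Tr\bR\bR'+o(\kappa^2)=-\kappa^2Y_k''+o(\kappa^2),\\
\E'X(W)X(\tilde W)&=2\kappa^2\,\partial_W\partial_{\tilde W}\frac{Y_k(W)-Y_k(\tilde W)}{W-\tilde W}+o(\kappa^2).
\end{align*}
The second formula also holds for $\tilde W$ in the lower half plane. Moreover $\E'|X|^2I(|X|>h)=o(\kappa^2)$ for every $h>0$. All errors are uniform over the times considered.

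Thus (\ref{inc}) writes $Y_{k(t)}(W)$ as the sum of a drift and a martingale with uniformly bounded jumps. On events of probability arbitrarily close to one, the drift and the predictable covariations are Riemann sums of the expressions in (\ref{sde}) up to $o(1)$, with bounded integrands, and the conditional Lindeberg condition holds.

The standard criteria \cite[Sections VI.4 and IX.1]{JS} show that these processes are tight with continuous limits, and that the limiting martingale parts are local martingales with the limiting covariations. By (\ref{apr}) and Cauchy's formula, the tightness holds for locally uniform convergence in $W$. Hence every subsequential limit $(\mathcal Y_t)$ of $(Y_{k(t)})$ is a continuous process of particle-generated functions which satisfies (\ref{sde}). By (\ref{apr}), the supremum of $|\mathcal Y_t(W)|$ over compact sets has finite moments of all orders. The local martingales are therefore martingales, and condition (a) of Lemma \ref{hz} holds.

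\subsection{No eigenvalues to the right of the edge}

Fix $t$ and put $k=k(t)$. Define $J_k$ as in Theorem \ref{t3}, with $k$ in place of $p$. We claim that, for large $d$,
\begin{equation}\label{out}
\liminf\PP\big(\text{no $y_j$ lies in $[d,2d]$, and }\#\{j:y_j>d\}=J_k\big)\ge1-Cd^{-1/24},
\end{equation}
where $C$ does not depend on $t$.

We first compute $\varphi_k$. Up to a constant it is the imaginary part of $\Tr\log(x-\bT)+k\log g_0(x)$, whose derivative is $-g_0(x)w_k'(x)$. Its boundary value at $x_*$ is $\pi J_k$. Integrating from $x_*$ to $x_j$ and using (\ref{scal}), we find
\begin{equation}\label{phi}
\varphi_k(x_j)=\pi J_k-\Big(\sigma g_*+\frac t2\Big)\im W_j-\frac23\im W_j^{3/2}+o(1),\qquad j=1,2 .
\end{equation}
Take $W=E+id^{1/3}$ with $E\in\{d,3d/2,2d\}$, and define
$$f_E(y)=2\arg(W_1-y)-\arg(W_2-y),\qquad y\in\mathbb R .$$
Then $\sum_jf_E(y_j)=2\Phi_k(w_k(x_1))-\Phi_k(w_k(x_2))$. In the same combination of (\ref{phi}) the terms linear in $\im W_j$ cancel, which leaves $\pi J_k+O(d^{-1/2})+o(1)$. By (\ref{par}), $\varepsilon\le Cd^{-2/3}$ and $\Lambda\asymp d^{1/6}$. Take $K=d^{1/24}$ in (\ref{fail}) and (\ref{phase}). With probability at least $1-Cd^{-1/24}-o(1)$,
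\begin{equation}\label{three}
\Big|\sum_jf_E(y_j)-\pi J_k\Big|\le\frac14\qquad\text{for }E=d,\ 3d/2,\ 2d .
\end{equation}

The function $f_E$ increases from $0$ to $\pi$, with $f_E(E)=\pi/2$, because
$$f_E'(y)=\frac{6d}{\{(y-E)^2+d^{2/3}\}\{(y-E)^2+4d^{2/3}\}} .$$
In particular $|f_E(y)-\pi I(y>E)|\le2d|y-E|^{-3}$. It follows that $f_d-f_{2d}$ is nonnegative, and at least $\pi/4$ on $[d,2d]$. By (\ref{three}), its sum over the $y_j$ is at most $1/2$. So there is no $y_j$ in $[d,2d]$. Consequently
$$\Big|\sum_jf_{3d/2}(y_j)-\pi\#\{j:y_j>d\}\Big|\le\sum_j\frac{C}{y_j^2+d^2}=\frac{C\im Y_k(id)}d .$$
By (\ref{point}), the right side is at most $Cd^{-1/2}$ outside an event of probability $\exp(-d^{1/11})+o(1)$. Comparison with (\ref{three}) proves (\ref{out}).

\subsection{Identification of the limit}

We verify condition (b) of Lemma \ref{hz} for a subsequential limit, uniformly in $t$. Apply (\ref{out}) along $d=(3/2)^i$ and sum over large $i$. This shows that the poles of $\mathcal Y_t$ have an upper bound which is tight uniformly in $t$.

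Next apply (\ref{point}) on a net in $\mathcal S$ of local mesh $|W|^{-3}$. The failure probabilities are summable, and (\ref{har}) extends the estimate from the net to $\mathcal S$. We obtain random radii $R_t\ge2$, tight uniformly in $t$, such that all poles of $\mathcal Y_t$ are at most $R_t/2$ and
\begin{equation}\label{sec}
|\mathcal Y_t(W)-\sqrt W|\le3|W|^{1/10}/\im W,\qquad W\in\mathcal S,\ |W|\ge R_t .
\end{equation}
On $\mathcal S$ we have $\im\sqrt W\ge c|W|^{1/2}$, so (\ref{sec}) gives the required bound there.

Consider the remaining region $\{|W|\ge R_t,\ |\arg W|\le\pi/4\}$. There $\mathcal Y_t$ is analytic, and its integral representation gives $|\mathcal Y_t(W)|\le C|W||\mathcal Y_t(i)|$. By (\ref{har}) and (\ref{sec}), $|\mathcal Y_t(i)|$ is bounded in terms of $R_t$. Apply the Phragm\'en--Lindel\"of principle to $W^{9/10}(\mathcal Y_t(W)-\sqrt W)$, which is bounded on the two rays by (\ref{sec}). It gives $|\mathcal Y_t(W)-\sqrt W|\le C(R_t)|W|^{-9/10}$ in this region. This suffices, since $(\im\sqrt W)^{1/2}/\im W\ge|W|^{-3/4}/2$.

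Lemma \ref{hz} now shows that, at $t=0$, the configuration $\sum_j\delta_{y_j}$ converges in distribution to the Airy$_1$ point process in the vague topology. By (\ref{out}), exactly $J_p$ of its points exceed $d$, with probability close to one when $d$ is large. These two facts give the convergence of the ordered points $y_{J_p+1},y_{J_p+2},\dots$, and Theorem \ref{t3} is proved. \qed

\section{Proof of Part (i) of Theorem \ref{t1}}

From now on $\cH$ is the range of $\bQ_1+\bQ_2$, and $\bT$ is the restriction of $\bQ_2$ to $\cH$.

\subsection{Reduction to a compression}

Suppose that $\dim\cH_p=q$, so that $\bA+\bB$ is positive definite. With $\theta=\lambda/(1+\lambda)$, equation (\ref{det}) says that the compression of $\bQ_1-\theta$ to $\cH\ominus\cH_p$ has zero determinant. On $\cH$ we have
$$(\bQ_1-\theta)^{-1}=-\frac{\bT-\theta}{\theta(1-\theta)} .$$
By Jacobi's identity for complementary minors, the positive roots of (\ref{det}) are therefore the numbers $\theta/(1-\theta)$, where $\theta$ runs with multiplicity over the eigenvalues of $\bT_p$ in $(0,1)$. By counting dimensions, $1$ is an eigenvalue of $\bT_p$ of multiplicity at least $(m-p)_+$.

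\subsection{Verification of Condition \ref{c4}}

Write $a=\sin2\alpha$, $b=\sin2\beta$ and $e=\sin(2\alpha+2\beta)$. Since $m-p=N\cos(\alpha+\beta)\cos(\alpha-\beta)$, the number $e$ has the sign of $m-p$. We have
\begin{equation}\label{g0}
g_0(x)=\frac m{1-x}-\frac nx=\frac{N(x-\sin^2\beta)}{x(1-x)} .
\end{equation}
Substitute $x=\sin^2\beta+\frac12b(1+u)\tan\alpha$. A direct calculation gives
\begin{equation}\label{jou}
w_p(x)=\sin^2(\alpha+\beta)+\frac{ab}4\frac{u^2}{1+u},\qquad
\frac1{g_0(x)}=\frac1{Na}\Big(e-bu\,\frac{1+u\sin^2\alpha}{1+u}\Big).
\end{equation}
Let $x_*$ correspond to $u=0$, so that $\theta_*=\sin^2(\alpha+\beta)$ and $g_*=Na/e$. Put
$$u_0^3=\frac{4e^2}{Na^2b^2},\qquad s=\frac12bu_0\tan\alpha,\qquad\sigma=\frac{ab}4u_0^2 .$$
Then $x_*+sV$ corresponds to $u=u_0V$, and $bu_0/e=1/(\sigma g_*)$. Since $\theta_*(1-\theta_*)=e^2/4$, we also have
$$\tau^{3/2}=\frac{Na^2|e|}{4b},\qquad\frac{\sigma}{\theta_*(1-\theta_*)}=\sigma_p,\qquad\sigma_p^3=\frac{16}{N^2abe^2}.$$
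In view of (\ref{jou}), Condition \ref{c4} follows from the first three of the limits
\begin{equation}\label{four}
u_0\to0,\qquad\tau/p\to0,\qquad\tau\to\infty,\qquad\sigma_p\to0 .
\end{equation}

To prove them, note that $Na^2=4pq/N\ge2r$, $Nb^2=4mn/N\ge2r$ and $|a-b|\le|e|\le a+b$. Hence
$$u_0^3\le\frac8{Na^2}+\frac8{Nb^2}\le\frac8r,\qquad
\Big(\frac\tau p\Big)^{3/2}=\frac{q|e|}{Nb\sqrt p}\le\frac1{\sqrt p}+\sqrt{\frac q{mn}}\le\frac3{\sqrt r}.$$
If $a/b\notin[1/2,2]$, then $|e|\ge\max(a,b)/2$. In this case $\tau^{3/2}\ge r/4$ and $N^2abe^2\ge r^2$.

Suppose now that $a/b\in[1/2,2]$, and put $\varrho=N|e|(a+b)$. Then $\tau^{3/2}\ge\varrho/24$ and $N^2abe^2\ge2\varrho^2/9$. From $a+b=2\sin(\alpha+\beta)\cos(\alpha-\beta)$ we get $\varrho=4\theta_*|m-p|$. If $\theta_*\ge1/2$, this is at least $2|m-p|$. If $\theta_*<1/2$, then $|e|\ge\sqrt2\sin(\alpha+\beta)\ge(a+b)/\sqrt2$, and so $\varrho\ge r$. Thus $\varrho\ge\min(r,|m-p|)\to\infty$, which proves (\ref{four}).

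\subsection{Completion of the proof}

By (\ref{g0}), $0<x_*<1$ if $g_*>0$, and $x_*>1$ if $g_*<0$. Hence $J_p=(m-p)_+$, and the first $J_p$ eigenvalues of $\bT_p$ equal one. By Theorem \ref{t3}, the next $k$ are $\theta_*+O_P(\sigma)$, with Airy$_1$ fluctuations. Since $\sigma=o(\theta_*(1-\theta_*))$, they lie in $(0,1)$ with probability tending to one, and they correspond to $\lambda_1,\dots,\lambda_k$. Taylor's formula for $\log\{\theta/(1-\theta)\}$ gives
$$\frac{\log\lambda_i-\mu_p}{\sigma_p}=\frac{\theta_{J_p+i}-\theta_*}\sigma+o_P(1).$$
This proves Part (i). \qed

\section{Proof of Part (ii) of Theorem \ref{t1}}

Let $m-p=\nu$ be fixed. We set aside the last $L$ rows, where $L$ is a large constant, and put $k=p-L$ and $\nu_L=\nu+L=m-k$. We first pass to the limit along the sequence of models and then let $L\to\infty$. Write the eigenvalues of $\bT_k$ as $1-y_j/(mn)$, with orthonormal eigenvectors $\bu_j$, and put
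$$\bG(y)=\frac1{mn}\bG_k\Big(1-\frac y{mn}\Big)=\sum_j\frac{\bu_j\bu_j^T}{y-y_j},\qquad \zeta=-iL^{3/2}.$$

\begin{lem}\label{l4}
There is an event $\mathcal E$, determined by the first $k$ rows, with $\lim_{L\to\infty}\limsup\PP(\mathcal E^c)=0$, on which the following hold. We have $\dim\cH_k=N-k$. Exactly $\nu_L$ of the $y_j$ vanish, and the others are at least $L^2/8$. Moreover
\begin{equation}\label{hard}
\sum_{y_j>0}\frac1{y_j}=\frac{1+O(L^{-1/4})}L,\qquad|\bd(\bG(\zeta))|^2\le\frac{C}{k}.
\end{equation}
\end{lem}

\begin{proof}
Suppose for a moment that $L\to\infty$ along the sequence, with $L=o(r)$. Section 6 then applies with $k$ in place of $p$, and
$$mn(1-\theta_*)=\frac{mn\,\nu_L^2}{\big(\sqrt{(N-k)m}+\sqrt{kn}\big)^2}\sim\frac{L^2}4 .$$
So the assertions before (\ref{hard}) hold with probability tending to one. Since $L$ may diverge arbitrarily slowly, they also hold in the iterated limit.

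Now fix $L$. For $x=1-u/n$, formula (\ref{g0}) gives
$$\frac{mn}{g_0(x)}=u+\frac{u^2/m}{1-u/m-u/n}\to u,\qquad mn\{1-w_k(x)\}\to u(\nu_L-u),$$
locally uniformly in $u$. By (\ref{P}), $P(x,\tilde x)-k\to\nu_L-u-\tilde u$. For $j=1,2$, the equation $u(\nu_L-u)=j\zeta$ has a simple root $u_j=-ijL^{1/2}(1+O(L^{-1/2}))$. Hurwitz's theorem gives points $x_j\in\mathbb C^+$ with $mn\{1-w_k(x_j)\}=j\zeta$. They form an admissible pair at time $k$, with $\ell\asymp\Lambda\asymp L$ and $\varepsilon\le1$.

Apply Theorem \ref{ll} with $K=L^{1/4}$ and $H=L$. Outside an event of probability $C/L+o(1)$, we obtain the second bound in (\ref{hard}) and
$$\Tr\bG(\zeta)=\frac1{u_1}+O(L^{-5/4})=\frac{\nu_L}{\zeta}-\frac1{\nu_L-u_1}+O(L^{-5/4}).$$
The vanishing $y_j$ contribute $\nu_L/\zeta$ to the trace. For the others, $(y_j-\zeta)^{-1}=y_j^{-1}(1+O(L^{-1/2}))$. This proves the first formula in (\ref{hard}).
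\end{proof}

Fix $y>0$, take $L$ large, and condition on a realization of the first $k$ rows in $\mathcal E$. Let $\bZ_L$ consist of the last $L$ rows, and put $\bS=y\bZ_L\bG(y)\bZ_L^T$. Write $n_+$ and $n_-$ for the numbers of positive and negative eigenvalues. If $\bS$ is nonsingular, then $\dim\cH_p=q$. Whenever $\dim\cH_p=q$,
\begin{equation}\label{inert}
n_+(\bT_p-w)=\nu+n_-(\bS),\qquad w=1-y/(mn).
\end{equation}
Indeed, consider $\left(\begin{smallmatrix}\bT_k-w&\bZ_L^T\\ \bZ_L&0\end{smallmatrix}\right)$ as a form on $\cH_k\oplus\mathbb R^L$. By Schur complementation it has $\nu_L+n_-(\bS)$ positive eigenvalues. By splitting off $\cH_p$ it has $n_+(\bT_p-w)+L$ of them.

We next replace $\bZ_L$ by a Gaussian matrix. On $\mathcal E$ we have $|y_j-\zeta|\le C_{L,y}|y_j-y|$ for all $j$. Hence both $(\bG(y)^2)_{ii}$ and $|\bG(y)_{ii}-\bG(\zeta)_{ii}|$ are at most $C_{L,y}|\im\bG(\zeta)_{ii}|$. By Lemma \ref{l4}, $\bG(y)$ has bounded trace and Frobenius norm, while $|\bd(\bG(y))|$ and its largest row norm tend to zero.

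The terms of $\bS-\E\bS$ which contain squares of entries of $\bZ_L$ thus have variance $o(1)$. The remaining terms are multilinear. Replace their variables one at a time by standard Gaussians, as in \cite{MOO}. For a test function with bounded third derivatives, the total change in expectation is at most $C_{L,y}\sum_i\{(\bG(y)^2)_{ii}\}^{3/2}=o(1)$. The laws are tight. Therefore, uniformly on $\mathcal E$, the law of $\bS$ is at Prokhorov distance $o(1)$ from that of
$$\bS^0=\bW-y\boldsymbol\Gamma,\qquad\boldsymbol\Gamma=\sum_{y_j>0}\frac{\bv_j\bv_j^T}{y_j-y}.$$
Here $\bW$ is a standard $L\times L$ Wishart matrix with $L+\nu$ degrees of freedom, the $\bv_j$ are standard Gaussian vectors in $\mathbb R^L$, and all of these are independent.

Let $\bJ=(\bW+\bI/L)^{-1/2}$. Adding or removing one degree of freedom changes $\Tr\bJ^2$ by at most $L$. With $L+2$ degrees of freedom, the inverse Wishart matrix has mean $\bI$. Thus $\E\Tr\bJ^2\le C_\nu L$. By Lemma \ref{l4},
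$$\E\big(\|\bJ(\boldsymbol\Gamma-\E\boldsymbol\Gamma)\bJ\|_F^2\,\big|\,\bW\big)\le2(\Tr\bJ^2)^2\sum_{y_j>0}(y_j-y)^{-2}\le CL^{-3}(\Tr\bJ^2)^2,$$
and $\|\bJ(\E\boldsymbol\Gamma-\bI/L)\bJ\|=O(L^{-1/4})$. Put $h=L^{-1/8}$. With probability tending to one as $L\to\infty$, we have $\|\bJ(\boldsymbol\Gamma-\bI/L)\bJ\|\le h$, and hence
\begin{equation}\label{sand}
(1-yh)L\bW-y(1+h)\bI\ \le\ L\bS^0\ \le\ (1+yh)L\bW-y(1-h)\bI .
\end{equation}

The matrix $\bW$ has nullity $\nu_-=\max(-\nu,0)$, and the law of the smallest nonzero eigenvalue $\omega$ of $L\bW$ converges to $F^h_{|\nu|}$. Fix $\delta\in(0,y)$ and suppose that (\ref{sand}) holds. If $\omega>y+\delta$, then $\bS^0$ is nonsingular and $n_-(\bS^0)=\nu_-$. If $\omega<y-\delta$, then $n_-(\bS^0)>\nu_-$. In both cases the relevant eigenvalues of $L\bS^0$ are at distance at least $c(y,\delta)>0$ from zero. The resulting lower bounds on the probabilities of the two conclusions therefore carry over to $\bS$.

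Taking $y$ small shows first that $\PP(\dim\cH_p=q)\to1$. Then (\ref{inert}), with $L\to\infty$ and $\delta\to0$, gives
$$\PP\big(n_+(\bT_p-1+y/(mn))=\nu_+\big)\to1-F^h_{|\nu|}(y),\qquad y>0 .$$
The first $\nu_+=\max(\nu,0)$ eigenvalues of $\bT_p$ equal one. Hence $mn(1-\theta_{\nu_++1})$ converges in distribution to $F^h_{|\nu|}$. This law has no atom at zero, so $\lambda_1=\theta_{\nu_++1}/(1-\theta_{\nu_++1})$ with probability tending to one. Part (ii) follows. \qed

\section{Proof of Part (iii) of Theorem \ref{t1} and of Theorem \ref{t2}}

\begin{proof}[Proof of Part (iii) of Theorem \ref{t1}]
Every subsequence has a further subsequence on which either $|m-p|\to\infty$ or $m-p$ is constant. On it, Part (i) or Part (ii) shows that the same monotone transformations of $\lambda_1$ and of $\lambda_1^0$ converge to the same continuous law. By P\'olya's theorem, $\Delta\to0$ along this subsequence, which proves (\ref{kol}).
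\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $p$ and let $n\to\infty$, so that $\bA/n\to\bI$ in probability. If $\E Z^4<\infty$, the central limit theorem shows that $\sqrt n(\lambda_1-1)$ converges in distribution to $\lambda_{\max}(\bC+\bD)$. Here $\bC$ is symmetric with zero diagonal and independent $N(0,2)$ entries above it. The matrix $\bD$ is diagonal and independent of $\bC$, with independent $N(0,2\E Z^4-2)$ entries.

For $Z=\pm1$ we have $\bD=0$. For Gaussian $Z$, the matrix $\bD$ is the sum of a nondegenerate centered Gaussian multiple of $\bI$ and an independent centered matrix. By Jensen's inequality, $\E\exp\lambda_{\max}(\bC+\bD)>\E\exp\lambda_{\max}(\bC)$. The two limit laws differ, which proves (ii).

Now let $\E Z^4=\infty$. The variables $B_{ii}-A_{ii}$, $i\le p$, are independent. Each is a sum of $n$ independent symmetric variables with a common characteristic function $\phi\ge0$ and infinite variance. By Fatou's lemma, $(1-\phi(u))/u^2\to\infty$ as $u\to0$. So $\phi(u/\sqrt n)^n\to0$ for $u\ne0$, and $|B_{ii}-A_{ii}|/\sqrt n\to\infty$ in probability. When $\bA$ is invertible, $\lambda_1\ge\max_iB_{ii}/A_{ii}$. By symmetry it follows that
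$$\limsup_{n\to\infty}\PP\big(\sqrt n(\lambda_1-1)\le K\big)\le2^{-p}\qquad\text{for every }K .$$
On the other hand, $\sqrt n(\lambda_1^0-1)$ is tight. Hence $\liminf_{n\to\infty}\Delta\ge1-2^{-p}$. Choosing $n=n(p)\ge p$ large enough and letting $p\to\infty$ proves (i).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} \textsc{Adhikari, A.} and \textsc{Huang, J.} (2020). Dyson Brownian motion for general $\beta$ and potential at the edge. \textit{Probab. Theory Related Fields} \textbf{178}, 893--950.

\bibitem{BCF} \textsc{Bai, Z. D., Choi, K. P.} and \textsc{Fujikoshi, Y.} (2018). Limiting behavior of eigenvalues in high-dimensional MANOVA via RMT. \textit{Ann. Statist.} \textbf{46}, 2985--3013.

\bibitem{BPZ} \textsc{Bao, Z. G., Pan, G. M.} and \textsc{Zhou, W.} (2015). Universality for the largest eigenvalue of sample covariance matrices with general population. \textit{Ann. Statist.} \textbf{43}, 382--421.

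\bibitem{CL} \textsc{Chen, G.} and \textsc{Lyu, X.} (2026). Tracy-Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

\bibitem{CD} \textsc{Chen, Z.} and \textsc{Dongarra, J. J.} (2005). Condition numbers of Gaussian random matrices. \textit{SIAM J. Matrix Anal. Appl.} \textbf{27}, 603--620.

\bibitem{DY} \textsc{Ding, X.} and \textsc{Yang, F.} (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. \textit{Ann. Appl. Probab.} \textbf{28}, 1679--1738.

\bibitem{E} \textsc{Edelman, A.} (1988). Eigenvalues and condition numbers of random matrices. \textit{SIAM J. Matrix Anal. Appl.} \textbf{9}, 543--560.

\bibitem{FJ} \textsc{Fan, Z.} and \textsc{Johnstone, I. M.} (2022). Tracy-Widom at each edge of real covariance and MANOVA estimators. \textit{Ann. Appl. Probab.} \textbf{32}, 2967--3003.

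\bibitem{HPY} \textsc{Han, X., Pan, G. M.} and \textsc{Yang, Q.} (2018). A unified matrix model including both CCA and F matrices in multivariate analysis: the largest eigenvalue and its applications. \textit{Bernoulli} \textbf{24}, 3447--3468.

\bibitem{HPZ} \textsc{Han, X., Pan, G. M.} and \textsc{Zhang, B.} (2015). The Tracy-Widom law for the largest eigenvalue of F type matrix. arXiv:1506.00089.

\bibitem{HM} \textsc{Holcomb, D.} and \textsc{Moreno Flores, G. R.} (2012). Edge scaling of the $\beta$-Jacobi ensemble. \textit{J. Stat. Phys.} \textbf{149}, 1136--1160.

\bibitem{HL} \textsc{Huang, J.} and \textsc{Landon, B.} (2019). Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \textit{Probab. Theory Related Fields} \textbf{175}, 209--253.

\bibitem{HXX} \textsc{Huang, J., Xu, S.} and \textsc{Xu, Y.} (2026). Dynamical edge universality and the Airy$_\beta$ line ensemble. arXiv:2611.25364.

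\bibitem{HZ} \textsc{Huang, J.} and \textsc{Zhang, L.} (2024). A convergence framework for Airy$_\beta$ line ensemble via pole evolution. arXiv:2411.10586.

\bibitem{JS} \textsc{Jacod, J.} and \textsc{Shiryaev, A. N.} (2003). \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{J01} \textsc{Johnstone, I. M.} (2001). On the distribution of the largest eigenvalue in principal components analysis. \textit{Ann. Statist.} \textbf{29}, 295--327.

\bibitem{J08} \textsc{Johnstone, I. M.} (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy-Widom limits and rates of convergence. \textit{Ann. Statist.} \textbf{36}, 2638--2716.

\bibitem{J09} \textsc{Johnstone, I. M.} (2009). Approximate null distribution of the largest root in multivariate analysis. \textit{Ann. Appl. Stat.} \textbf{3}, 1616--1633.

\bibitem{KY} \textsc{Knowles, A.} and \textsc{Yin, J.} (2017). Anisotropic local laws for random matrices. \textit{Probab. Theory Related Fields} \textbf{169}, 257--352.

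\bibitem{MFM} \textsc{Ma, R., Fan, Z.} and \textsc{Misiakiewicz, T.} (2026). Tracy-Widom-Airy statistics at each spectral edge for sample covariance matrices with non-linear data. arXiv:2612.21535.

\bibitem{MOO} \textsc{Mossel, E., O'Donnell, R.} and \textsc{Oleszkiewicz, K.} (2010). Noise stability of functions with low influences: invariance and optimality. \textit{Ann. of Math.} \textbf{171}, 295--341.

\bibitem{Pe} \textsc{P\'ech\'e, S.} (2009). Universality results for the largest eigenvalues of some sample covariance matrix ensembles. \textit{Probab. Theory Related Fields} \textbf{143}, 481--516.

\bibitem{RR} \textsc{Ram\'irez, J. A.} and \textsc{Rider, B.} (2009). Diffusion at the random matrix hard edge. \textit{Comm. Math. Phys.} \textbf{288}, 887--906.

\bibitem{ST} \textsc{Shlyakhtenko, D.} and \textsc{Tao, T.} (2022). Fractional free convolution powers. \textit{Indiana Univ. Math. J.} \textbf{71}, 2551--2594.

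\bibitem{TV} \textsc{Tao, T.} and \textsc{Vu, V.} (2010). Random matrices: the distribution of the smallest singular values. \textit{Geom. Funct. Anal.} \textbf{20}, 260--297.

\bibitem{TW} \textsc{Tracy, C. A.} and \textsc{Widom, H.} (1996). On orthogonal and symplectic matrix ensembles. \textit{Comm. Math. Phys.} \textbf{177}, 727--754.

\bibitem{Y} \textsc{Yang, F.} (2020). Sample canonical correlation coefficients of high-dimensional random vectors: local law and Tracy-Widom limit. arXiv:2002.09643.

\end{thebibliography}
\end{document}
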